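\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CB}{\mathcal B}
\newcommand{\CL}{\mathcal L}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Ber}{\operatorname{Ber}}
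\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\EB}{E^{k,\mathrm{Barv}}}
\newcommand{\EC}{E^{k,\mathrm{cone}}}

\title[One formula for three Ehrhart quasi-polynomials]
{One Euler--Maclaurin formula for\\ three Ehrhart quasi-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\p(b)\subset\R^d$ be a polytope with fixed rational facet normals and real right-hand sides $b\in\R^N$. Baldoni, Berline, De Loera, K\"oppe and Vergne proved that, on each chamber, the intermediate sums of a polynomial over $\p(b)$ are quasi-polynomials in $b$, and they determined the local degree. They also proved that two patched sums, Barvinok's and the cone-by-cone one, agree with the lattice point sum in the $k+1$ highest polynomial degrees.

We give a short proof of these theorems. Every intermediate sum is obtained from the integral over $\p(b)$ by a differential operator in $b$, whose coefficients are means of products of periodic Bernoulli functions. Barvinok's patching preserves the terms that involve at most $k$ facets. The cone-by-cone patching preserves these terms and deletes all the others, which explains why its generating function has no poles. We use neither Fourier analysis nor residues.
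\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V=\R^d$ and $\Lambda=\Z^d$. Fix integral linear forms $\alpha_1,\dots,\alpha_N$ which generate $V^*$ as a cone, and consider the parametric polytope
\[
\p(b)=\{\,x\in V:\alpha_j(x)\le b_j,\ j=1,\dots,N\,\},\qquad b\in\R^N.
\]
For a rational subspace $L\subseteq V$ and a polynomial $h$, the \emph{intermediate sum} is
\[
S^L(\p(b),h)=\sum_{y\in(\Lambda+L)/L}\ \int_{\p(b)\cap(y+L)}h(x)\dd x,
\]
with the measure on each slice normalized by the lattice $\Lambda\cap L$. It is the sum of $h$ over lattice points when $L=\{0\}$, and the integral of $h$ when $L=V$. Throughout, $b$ ranges over the closure of an \emph{admissible chamber} $\tau$, an open cone on which $\p(b)$ is a simple polytope of constant shape (section~\ref{s:chambers}).

The purpose of this article is to give a simpler proof of the two main theorems of Baldoni, Berline, De Loera, K\"oppe and Vergne \cite{Three} about these sums. We quote \cite{Three} with the numbering of its arXiv version.

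\subsection{Quasi-polynomials and their two degrees}

Write $\{t\}\in[0,1)$ for the fractional part of $t$. A \emph{step-polynomial} of \emph{step degree} at most $r$ is a polynomial of degree at most $r$ in functions $b\mapsto\{\eta(b)\}$, where the $\eta$ are rational linear forms on $\R^N$. A \emph{quasi-polynomial} is a finite sum $\sum_\nu E_\nu(b)\,b^\nu$ whose coefficients $E_\nu$ are step-polynomials. The term $E_\nu(b)\,b^\nu$ has \emph{polynomial degree} $|\nu|$. The \emph{local degree} is the least $r$ such that the function is a linear combination of products of at most $r$ factors, each of the form $b_j$ or $\{\eta(b)\}$.

\subsection{The two theorems and their earlier proofs}

Let $h$ be a nonzero polynomial of degree $m$, and let $h_m$ be its homogeneous part of degree $m$.

\begin{theorem}[{\cite[Theorems 1.1 and 2.26]{Three}}]\label{th:A}
There is a unique quasi-polynomial $E^L$ such that $E^L(b)=S^L(\p(b),h)$ for all $b\in\overline\tau$. Its local degree is $d+m$. Its terms of polynomial degree $d+m$ add up to the polynomial which equals $\int_{\p(b)}h_m(x)\dd x$ on $\overline\tau$.
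\end{theorem}

Put $E=E^{\{0\}}$ and fix $0\le k\le d$. Barvinok's quasi-polynomial $\EB$ is a linear combination of the $E^L$, where $L$ runs over sums of directions of faces of codimension at most $k$ (section~\ref{s:patch}). The cone-by-cone construction forms a different combination at each vertex, using only the faces through that vertex, and adds the resulting meromorphic generating functions (section~\ref{s:cone}).

\begin{theorem}[{\cite[Propositions 4.2 and 5.2, Theorem 5.3]{Three}}]\label{th:B}
The cone-by-cone generating function is holomorphic near the origin, and it defines a quasi-polynomial $\EC$. The quasi-polynomials $E$, $\EB$ and $\EC$ agree in all terms of polynomial degree at least $d+m-k$.
\end{theorem}

Barvinok \cite{Bar06} compared $E$ and $\EB$ for $h=1$ and integer dilations of a rational polytope, using theta functions and Stokes' formula. Baldoni, Berline and Vergne \cite{BBV08} obtained a version for cones from their local Euler--Maclaurin expansion. The proof in \cite{Three} rests on \cite{SLI,SLII}. It takes from \cite{SLII} a Poisson formula in the $L^2$ sense, a one-sided continuity theorem which makes the resulting identities hold pointwise, and a computation of residues.

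The earlier argument closest to ours is in \cite{BBV09} and \cite[Theorem 24]{Top}. It expands the sum over the fundamental cell of a simplicial cone, and uses the fact that a monomial of degree at most $k$ contains at most $k$ variables. That argument is elementary, but it treats only subspaces which are faces of the cone. It therefore does not reach Barvinok's family.

\subsection{Our contribution: a common formula}

Let $I_h$ be the polynomial in $b$ which equals $\int_{\p(b)}h(x)\dd x$ on $\overline\tau$. We prove that
\begin{equation}\label{eq:EM}
S^L(\p(b),h)=\sum_{n\in\N^N}\beta_n^L(b)\,\partial^nI_h(b)\qquad(b\in\overline\tau),
\end{equation}
where $\partial^n=\prod_j(\partial/\partial b_j)^{n_j}$. The coefficient $\beta_n^L(b)$ is the mean, over $x\in\Lambda+L$, of a product of periodic Bernoulli functions of the slacks $b_j-\alpha_j(x)$ with $n_j>0$.

Suppose that only $k$ slacks or fewer occur in a term which is present in \eqref{eq:EM}. The product is then constant along a face of codimension at most $k$, and a short computation with Haar measures shows that both patchings preserve its mean. Every other term has $|n|>k$, hence polynomial degree less than $d+m-k$. This proves the comparison in Theorem~\ref{th:B}. Moreover, the cone-by-cone patching makes all these other terms vanish. So $\EC$ is a truncation of \eqref{eq:EM}, and there are no poles left to cancel.

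\subsection{Techniques and their sources}

The only polyhedral theorem that we quote is the Brianchon--Gram identity. No result of \cite{Three} or of its companion papers is assumed.

For $L=\{0\}$, formula \eqref{eq:EM} is a variant of the Euler--Maclaurin formulas of Khovanskii--Pukhlikov \cite{KP} and Brion--Vergne \cite{BV}; see also \cite{KSW}. The cell formula and the remark about monomials come from \cite{BBV09,Top}. What we add is to treat every subspace $L$, whether it is a face or not, as a Haar measure, and to arrange that the coefficients do not depend on the vertex. The truncation formula for $\EC$ is an elementary counterpart of the intermediate Todd classes outlined for Delzant polytopes in \cite[Remark 4.3]{Three}.

The auxiliary steps use known ideas. Lemma~\ref{lem:valuation} is the usual argument that cones with lines contribute nothing \cite{Law,BP}. We reach the boundary of a chamber by slightly enlarging the polytope, as in \cite[section 4.2]{Bar06}. Our bound on the step degree follows the plan of \cite{SLII}, except that one exchange step replaces the two decompositions used there, those of Brion--Vergne \cite{BV,SLI} and of Barvinok \cite{Bar94,BP}. This step is the relation among Heaviside functions of Varchenko and Gelfand \cite{VG}. We do not discuss the algorithmic results of \cite{Three}.

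\section{An Euler--Maclaurin formula for intermediate sums on parametric polytopes}

\subsection{Notations}\label{s:notations}

We write $[A]$ for the indicator function of a set or of a condition, $\Lambda^*$ for the dual lattice, and $L^\perp\subseteq V^*$ for the annihilator of $L$. For $n\in\N^N$, where $0\in\N$, we put $|n|=\sum_jn_j$ and $\supp n=\{j:n_j>0\}$.

The coefficients of a quasi-polynomial are determined by its values on any nonempty open cone. Indeed, they have a common lattice of periods. On each coset of this lattice the function is an ordinary polynomial, and the cone contains arbitrarily large cubes of points of the coset.

Let $\mu_L$ be the measure on $V$ for which $S^L(\p,h)=\int_\p h\dd\mu_L$. In a basis of $\Lambda$ extending a basis of $\Lambda\cap L$, it is a product of Lebesgue and counting measures. Thus it is the Haar measure of the closed subgroup $\Lambda+L$ which gives mass $1$ to a fundamental domain of $\Lambda$.

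Let $f$ be a bounded Borel function on $V$, periodic under a sublattice $\Gamma\subseteq\Lambda$ of finite index with fundamental domain $D$. Its \emph{mean} on $\Lambda+L$ is
\[
\Av_Lf=\frac1{\vol D}\int_Df\dd\mu_L .
\]
This is the integral of $f$ for the Haar probability measure of the compact group $(\Lambda+L)/\Gamma$. It does not depend on $D$ or $\Gamma$, and it is unchanged when $f$ is translated by a vector of $\Lambda+L$.

Given a positive integer $q$, define functions $P_r$ on $\R$ by
\begin{equation}\label{eq:P}
\frac{qz\,\e^{-qz\{y/q\}}}{1-\e^{-qz}}=\sum_{r\ge0}P_r(y)\,z^r,
\quad\text{that is,}\quad
P_r(y)=\frac{(-q)^r}{r!}\Ber_r(\{y/q\}),
\end{equation}
where $\Ber_r$ is the Bernoulli polynomial. For $|z|<2\pi/q$ the series converges absolutely and uniformly in $y$. We have $P_0=1$, and for $r\ge1$ the function $P_r$ has period $q$ and mean zero.

Our meromorphic functions have the form $\phi=\psi/Q$, with $\psi$ holomorphic near $0\in V^*\otimes\mathbb C$ and $Q$ a product of linear forms. The \emph{homogeneous component} $\phi_{[r]}(\xi)$ is the coefficient of $t^r$ in the Laurent series of $\phi(t\xi)$.

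\subsection{Generating functions of simplicial cones}

Let $\gamma=(\gamma_1,\dots,\gamma_d)$ be a basis of $V^*$ contained in $\Lambda^*$. Let $u_1,\dots,u_d$ be the dual basis, put $\xi_i=\la\xi,u_i\ra$, and let
\[
\fc=\fc(\gamma)=\{\,x:\gamma_i(x)\le0\text{ for all }i\,\}.
\]
By an \emph{affine cone} we mean a set $s+\fc(\gamma)$ with $s\in V$. If $\fa$ is a polytope or an affine cone, put
\[
S^L(\fa)(\xi)=\int_\fa\e^{\la\xi,x\ra}\dd\mu_L(x),\qquad I(\fa)=S^V(\fa).
\]
For $\fa=s+\fc$ the integral converges when all $\xi_i$ have positive real part. Choose $q$ so that all $qu_i$ lie in $\Lambda$. Then $s+\fc$ is tiled by the translates of the cell $\fb=\{x:0\le\gamma_i(s-x)<q\text{ for all }i\}$ under the monoid generated by the $-qu_i$. Hence
\begin{equation}\label{eq:cell}
S^L(s+\fc)(\xi)=\frac{\int_\fb\e^{\la\xi,x\ra}\dd\mu_L(x)}{\prod_i(1-\e^{-q\xi_i})},
\qquad
I(s+\fc)(\xi)=\frac{\e^{\la\xi,s\ra}}{|\det\gamma|\;\xi_1\cdots\xi_d}.
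\end{equation}
From now on $S^L(s+\fc)$ denotes this meromorphic function.

\begin{lemma}\label{lem:cone}
For $\xi$ near $0$,
\[
S^L(s+\fc)(\xi)=I(s+\fc)(\xi)\sum_{n\in\N^d}\xi_1^{n_1}\cdots\xi_d^{n_d}\;
\Av_L\Bigl(x\mapsto\prod_iP_{n_i}\bigl(\gamma_i(s-x)\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Put $y_i=\gamma_i(s-x)$. On $\fb$ we have $\la\xi,x\ra=\la\xi,s\ra-\sum_iq\xi_i\{y_i/q\}$. The right-hand side is periodic under $\Gamma=\bigoplus_i\Z qu_i$, and $\fb$ is a fundamental domain of $\Gamma$ of volume $q^d/|\det\gamma|$. So \eqref{eq:cell} gives
\[
S^L(s+\fc)(\xi)=I(s+\fc)(\xi)\;\Av_L\prod_i\frac{q\xi_i\,\e^{-q\xi_i\{y_i/q\}}}{1-\e^{-q\xi_i}}.
\]
Now expand each factor by \eqref{eq:P}.
\end{proof}

Call a function on $V$ \emph{negligible} if it is a finite sum of functions each of which has a nonzero period in $\Lambda$. We write $f\equiv g$ if $f-g$ is negligible. For example, a product of fewer than $d$ indicator functions of half-spaces with integral normals is negligible.

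\begin{lemma}\label{lem:valuation}
Let $\fa_1,\dots,\fa_r$ be polytopes or affine cones. If $\sum_ic_i[\fa_i]\equiv0$, then $\sum_ic_iS^L(\fa_i)=0$.
\end{lemma}

\begin{proof}
For $v\in\Lambda$ put $\nabla_vf(x)=f(x)-f(x-v)$. If $f$ is a bounded Borel function with bounded support, applying $\nabla_v$ multiplies $\int\e^{\la\xi,x\ra}f\dd\mu_L$ by $1-\e^{\la\xi,v\ra}$. For an affine cone, $\nabla_{-qu_1}\cdots\nabla_{-qu_d}[s+\fc]=[\fb]$.

Choose a finite set $W\subset\Lambda\setminus\{0\}$ containing the vectors $-qu_1,\dots,-qu_d$ of each cone among the $\fa_i$, and a period of each summand of the negligible function. Put $\nabla=\prod_{v\in W}\nabla_v$. Then each $\nabla[\fa_i]$ has bounded support, and by \eqref{eq:cell}
\[
\int\e^{\la\xi,x\ra}\,\nabla[\fa_i]\dd\mu_L=\prod_{v\in W}(1-\e^{\la\xi,v\ra})\;S^L(\fa_i)(\xi).
\]
Since $\sum_ic_i\nabla[\fa_i]=0$, the lemma follows.
\end{proof}

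\subsection{Chambers and Brion's formula}\label{s:chambers}

Let $B\subseteq\{1,\dots,N\}$ be such that $(\alpha_j)_{j\in B}$ is a basis of $V^*$, with dual basis $(u_j)_{j\in B}$. Put
\[
s_B(b)=\sum_{j\in B}b_ju_j,\qquad
\fc_B=\fc\bigl((\alpha_j)_{j\in B}\bigr),\qquad
\fd_B=\{\,b:s_B(b)\in\p(b)\,\}.
\]
A \emph{chamber} $\tau$ is a connected component of the complement of the boundaries of all the cones $\fd_B$. It is \emph{admissible} if $\CB_\tau=\{B:\tau\subseteq\fd_B\}$ is not empty. On any other chamber $\p(b)$ is empty. Fix an admissible chamber $\tau$. We recall its standard properties.

A point $b\in\tau$ is interior to $\fd_B$ for $B\in\CB_\tau$, and lies outside the other $\fd_B$. So the vertices of $\p(b)$ are the $s_B(b)$ with $B\in\CB_\tau$, and the inequalities tight at $s_B(b)$ are exactly those indexed by $B$. Thus $\p(b)$ is simple. Its nonempty faces are indexed by
\[
\Delta=\{\,J:J\subseteq B\text{ for some }B\in\CB_\tau\,\},
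\]
and the face indexed by $J$ has codimension $|J|$ and direction $L_J=\bigcap_{j\in J}\ker\alpha_j$.

Conversely, let $b$ be interior to $\fd_B$ for all $B\in\CB_\tau$. Then these $s_B(b)$ are vertices of $\p(b)$ with the same normal cones as before. These cones cover $V^*$, so there is no other vertex, and $b$ lies in no other $\fd_B$. Hence $\tau=\bigcap_{B\in\CB_\tau}\operatorname{int}\fd_B$. In particular, $\tau$ is a convex cone, and it is stable under the changes of $b$ which translate $\p(b)$. Moving the origin into the interior of $\p(b)$, we find a vector $w\in\tau$ all of whose coordinates are positive.

\begin{proposition}[Brion's formula, cf.\ \cite{Bri}]\label{prop:brion}
For all $b\in\overline\tau$,
\[
S^L(\p(b))=\sum_{B\in\CB_\tau}S^L(s_B(b)+\fc_B).
\]
\end{proposition}

\begin{proof}
The Brianchon--Gram identity \cite{She,BHS} states that the indicator function of a polytope is the sum, over its nonempty faces $\ff$ (the polytope included), of $(-1)^{\dim\ff}$ times the indicator function of the supporting cone along $\ff$. For $b\in\tau$ it reads
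\[
[x\in\p(b)]=\sum_{J\in\Delta}(-1)^{d-|J|}\prod_{j\in J}[\alpha_j(x)\le b_j].
\]
Now fix $b\in\overline\tau$ and $x\in V$. For small $\varepsilon>0$, the point $b+\varepsilon w$ lies in $\tau$, and replacing $b$ by it changes none of the numbers $[\alpha_j(x)\le b_j]$. So the identity holds on $\overline\tau$. The terms with $|J|<d$ are negligible, and Lemma~\ref{lem:valuation} applies.
\end{proof}

\subsection{The formula}

Fix one positive integer $q$ which clears the denominators of the dual bases $(u_j)_{j\in B}$ for all $B\in\CB_\tau$.

\begin{definition}
For $n\in\N^N$ and $b\in\R^N$, put
\[
f_{n,b}(x)=\prod_{j=1}^NP_{n_j}\bigl(b_j-\alpha_j(x)\bigr),\qquad
\beta_n^L(b)=\Av_Lf_{n,b},\qquad \beta_n=\beta_n^{\{0\}}.
\]
\end{definition}

The function $f_{n,b}$ is $q\Lambda$-periodic, so its mean is defined. For $B\in\CB_\tau$ let
\[
I_B(b,\xi)=\e^{\la\xi,s_B(b)\ra}I(\fc_B)(\xi),\qquad I_\tau=\sum_{B\in\CB_\tau}I_B.
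\]
The derivative $\partial/\partial b_j$ multiplies $I_B$ by $\xi_j=\la\xi,u_j\ra$ if $j\in B$, and kills it if $j\notin B$. Hence Lemma~\ref{lem:cone} says that, for every $b\in\R^N$,
\begin{equation}\label{eq:vertex}
S^L(s_B(b)+\fc_B)(\xi)=\sum_{n\in\N^N}\beta_n^L(b)\,\partial^nI_B(b,\xi).
\end{equation}
Only the $n$ with $\supp n\subseteq B$ contribute, and only those with $|n|\le d+m$ contribute to the component of degree $m$. The useful feature of \eqref{eq:vertex} is that the coefficients do not depend on $B$.

For $m\ge-d$, the component
\[
(I_\tau)_{[m]}(b,\xi)=\sum_{B\in\CB_\tau}\frac{\la\xi,s_B(b)\ra^{d+m}}{(d+m)!}\,I(\fc_B)(\xi)
\]
is a homogeneous polynomial of degree $d+m$ in $b$. Take $L=V$ in Proposition~\ref{prop:brion}. For $b\in\overline\tau$, this component is then $\int_{\p(b)}\la\xi,x\ra^m/m!\dd x$ if $m\ge0$, and $0$ if $m<0$. Since $\tau$ is open, interpolation in $b$ shows that
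\begin{equation}\label{eq:poly}
(I_\tau)_{[m]}\text{ is a polynomial in }(b,\xi),\text{ and it vanishes for }m<0.
\end{equation}

Powers of linear forms span all polynomials. So for each $h$ of degree $m$ there is a unique polynomial $I_h$ which equals $\int_{\p(b)}h(x)\dd x$ on $\overline\tau$. It has degree at most $d+m$, and it is homogeneous of degree $d+m$ if $h$ is homogeneous. For $h=\la\ell,x\ra^m/m!$ it is $(I_\tau)_{[m]}(b,\ell)$. Since $I_B$ depends only on $(b_j)_{j\in B}$, we have
\begin{equation}\label{eq:support}
\partial^nI_h=0\quad\text{unless }\supp n\in\Delta.
\end{equation}

\begin{theorem}\label{th:EM}
Formula \eqref{eq:EM} holds for every rational subspace $L$, every polynomial $h$ and every $b\in\overline\tau$.
\end{theorem}

\begin{proof}
Sum \eqref{eq:vertex} over $B\in\CB_\tau$ and apply Proposition~\ref{prop:brion}. Take the components of degree $m$ and put $\xi=\ell$, which \eqref{eq:poly} allows. This gives \eqref{eq:EM} for $h=\la\ell,x\ra^m/m!$, and both sides are linear in $h$.
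\end{proof}

\subsection{The step degree of the coefficients}

The $\beta_n^L$ are clearly periodic in $b$. We now show that they are step-polynomials. This is the only place where we decompose cones.

Put $X=\Lambda^*\cap L^\perp$. Call a basis $\gamma\subset\Lambda^*$ of $V^*$ \emph{adapted} if those $\gamma_i$ which lie in $X$ generate the group $X$.

\begin{lemma}\label{lem:exchange}
Modulo negligible functions, every $[\fc(\gamma)]$ is an integer combination of functions $[\fc(\gamma')]$ with $\gamma'$ adapted.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is not adapted. Pick $\gamma_0=\sum_{i=1}^dc_i\gamma_i$ in $X$, outside the subgroup generated by the $\gamma_i\in X$ with $i\ge1$. After subtracting an element of that subgroup, we have $|c_i|<1$ whenever $\gamma_i\in X$. After changing the sign of $\gamma_0$ if necessary, some $c_i$ is positive. Put $c_0=-1$, so that $\sum_{i=0}^dc_i\gamma_i=0$, and let $H_i=[\gamma_i\le0]$ for $0\le i\le d$. Then
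\[
\prod_{c_i>0}(H_i-1)\prod_{c_i\le0}H_i=0=\prod_{c_i<0}(H_i-1)\prod_{c_i\ge0}H_i .
\]
Indeed, $\sum_ic_i\gamma_i$ would be positive at a point where the first product is nonzero, and negative at a point where the second is nonzero. Expand both products and subtract. The term $H_0\cdots H_d$ cancels, and products of fewer than $d$ factors are negligible. What remains is
\[
[\fc(\gamma)]\equiv\sum_{i\ge1,\ c_i\ne0}\sgn(c_i)\,[\fc(\gamma^{(i)})],
\]
where the basis $\gamma^{(i)}$ has $\gamma_0$ in place of $\gamma_i$.

If $\gamma_i\notin X$, then $\gamma^{(i)}$ has fewer members outside $X$ than $\gamma$. If $\gamma_i\in X$, it has equally many, and the positive integer $|\det\gamma^{(i)}|=|c_i|\,|\det\gamma|$ is smaller than $|\det\gamma|$. We conclude by lexicographic induction on these two numbers.
\end{proof}

Fix any such decomposition of each $\fc_B$, $B\in\CB_\tau$. Let $\Psi$ be the finite set of rational linear forms $b\mapsto\gamma_i(s_B(b))$, where $\gamma$ occurs in the decomposition of $\fc_B$ and $\gamma_i\in X$.

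\begin{proposition}\label{prop:step}
If $\supp n\in\Delta$, then $\beta_n^L$ is a polynomial of degree at most $|n|$ in the functions $\{\eta(b)\}$, $\eta\in\Psi$.
\end{proposition}

\begin{proof}
Let $\gamma$ be adapted. As $X$ is the dual of the lattice $(\Lambda+L)/L$, the group $\Lambda+L$ is defined by the conditions $\gamma_i(x)\in\Z$ for $\gamma_i\in X$. In the coordinates $\gamma_i(x)$, its Haar measure $\mu_L$ is therefore a constant $C$ times a product of counting and Lebesgue measures. So
\[
\e^{-\la\xi,s\ra}S^L(s+\fc(\gamma))(\xi)
=C\prod_{\gamma_i\in X}\frac{\e^{-\xi_i\{\gamma_i(s)\}}}{1-\e^{-\xi_i}}\ \prod_{\gamma_i\notin X}\frac1{\xi_i}.
\]
For fixed generic $\xi$, the component of degree $r-d$ of this function is a polynomial of degree at most $r$ in the $\{\gamma_i(s)\}$ with $\gamma_i\in X$.

Translate the decomposition of $\fc_B$ by $s_B(b)$ and apply Lemma~\ref{lem:valuation}. It follows that the component of degree $r-d$ of
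\[
M_B^L(b,\xi)=\e^{-\la\xi,s_B(b)\ra}S^L(s_B(b)+\fc_B)(\xi)
\]
is, for fixed generic $\xi$, a polynomial of degree at most $r$ in the $\{\eta(b)\}$, $\eta\in\Psi$. On the other hand, \eqref{eq:vertex} gives
\begin{equation}\label{eq:M}
(M_B^L)_{[r-d]}(b,\xi)=I(\fc_B)(\xi)\sum_{|n|=r,\ \supp n\subseteq B}\beta_n^L(b)\prod_{j\in B}\xi_j^{n_j}.
\end{equation}
Interpolation at finitely many generic points $\xi$ isolates each $\beta_n^L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Let $E^L$ be the right-hand side of \eqref{eq:EM}. By \eqref{eq:support} and Proposition~\ref{prop:step}, its term of index $n$ is a step-polynomial of step degree at most $|n|$ times a polynomial of degree at most $d+m-|n|$. So $E^L$ is a quasi-polynomial of local degree at most $d+m$. It is unique by section~\ref{s:notations}.

Since $\beta_0^L=1$, its part of polynomial degree $d+m$ is $I_{h_m}$. This polynomial is not zero, because we can translate $\p(b)$ into a region where $h_m$ has constant nonzero sign while $b$ stays in $\tau$. Hence the local degree is exactly $d+m$.
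\end{proof}

\begin{remark}
The finer assertions of \cite[Theorem 2.26]{Three} are also proved. An adapted basis defines a cone with a face parallel to $L$ and a unimodular projection to $V/L$, so $\Psi$ is the set denoted there by $\Psi^L_\tau(\alpha)$. For $h=\la\ell,x\ra^m/m!$, equation \eqref{eq:M} shows that the part of $E^L$ of polynomial degree $r$ is
\[
\sum_{|n|=d+m-r}\beta_n^L(b)\,\partial^nI_h(b)
=\Bigl(\sum_{B\in\CB_\tau}(M_B^L)_{[m-r]}(b,\xi)\,\frac{\la\xi,s_B(b)\ra^r}{r!}\Bigr)\Big|_{\xi=\ell},
\]
and its coefficients have step degree at most $d+m-r$.
\end{remark}

\section{Patched sums and their coefficients}\label{s:patch}

Let $\CL$ be a finite nonempty family of rational subspaces, closed under sum. Its \emph{patching function} $\rho=\rho_\CL$ is defined by
\begin{equation}\label{eq:rho}
\Bigl[\bigcup_{L\in\CL}L^\perp\Bigr]=\sum_{L\in\CL}\rho(L)\,[L^\perp].
\end{equation}
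It exists by inclusion--exclusion. It is unique because indicator functions of distinct subspaces are linearly independent, as one sees by evaluating a relation at a generic point of a maximal subspace occurring in it. Put
\[
\beta_n^\CL=\sum_{L\in\CL}\rho(L)\,\beta_n^L .
\]

\begin{definition}
Let $\CL_k$ be the smallest family which is closed under sum and contains $L_J$ for all $J\in\Delta$ with $|J|\le k$. \emph{Barvinok's patched quasi-polynomial} is $\EB=\sum_{L\in\CL_k}\rho_{\CL_k}(L)E^L$.
\end{definition}

The next two statements take the place of the Poisson formula.

\begin{lemma}\label{lem:haar}
Let $K$ and $L$ be rational subspaces, and let $f$ be a bounded Borel function, periodic under $q\Lambda$ and invariant under translation by $K$. Then $\Av_Lf=\Av_{L+K}f$.
\end{lemma}

\begin{proof}
The images of $\Lambda+L$ and of $K$ in the torus $V/q\Lambda$ are closed subgroups. Let $x$ and $y$ be independent random points of these two subgroups, each with the Haar distribution. The law of $x+y$ is carried by the image of $\Lambda+L+K$ and is invariant under that group, so it is its Haar probability measure. Finally, $f(x+y)=f(x)$.
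\end{proof}

\begin{proposition}\label{prop:patch}
If some $K\in\CL$ is contained in $\bigcap_{j\in\supp n}\ker\alpha_j$, then $\beta_n^\CL=\beta_n$.
\end{proposition}

\begin{proof}
The function $f=f_{n,b}$ is invariant under $K$. Multiplying \eqref{eq:rho} by $[K^\perp]$ gives
\[
[K^\perp]=\sum_{L\in\CL}\rho(L)\,[(L+K)^\perp].
\]
By linear independence, this relation remains true when each function $[M^\perp]$ is replaced by the number $\Av_Mf$. Together with Lemma~\ref{lem:haar}, this yields
\[
\sum_{L\in\CL}\rho(L)\Av_Lf=\sum_{L\in\CL}\rho(L)\Av_{L+K}f=\Av_Kf=\Av_{\{0\}}f.\qedhere
\]
\end{proof}

\section{The cone-by-cone generating function as a truncation}\label{s:cone}

For $B\in\CB_\tau$, the family $\CL_{k,B}=\{L_J:J\subseteq B,\ |J|\le k\}$ is closed under sum, because $L_J+L_{J'}=L_{J\cap J'}$ for $J,J'\subseteq B$.

\begin{definition}
The \emph{cone-by-cone generating function} is
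\[
A^k(b)(\xi)=\sum_{B\in\CB_\tau}\ \sum_{L\in\CL_{k,B}}\rho_{\CL_{k,B}}(L)\,S^L(s_B(b)+\fc_B)(\xi).
\]
\end{definition}

For $b\in\tau$, this is the function attached in \cite[Definition 4.1]{Three} to the simple polytope $\p(b)$. The same formula defines it on the boundary of $\tau$.

\begin{proposition}\label{prop:truncation}
For every $b$ we have
\begin{equation}\label{eq:truncation}
A^k(b)(\xi)=\sum_{|\supp n|\le k}\beta_n(b)\,\partial^nI_\tau(b,\xi),
\end{equation}
and this function is holomorphic near $\xi=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:vertex}, the contribution of $B$ is $\sum_n\beta_n^{\CL_{k,B}}\partial^nI_B$, where we may assume that $\supp n\subseteq B$. If $|\supp n|\le k$, then $L_{\supp n}\in\CL_{k,B}$, and $\beta_n^{\CL_{k,B}}=\beta_n$ by Proposition~\ref{prop:patch}.

Let $|\supp n|>k$. Each $J\subseteq B$ with $|J|\le k$ misses some $j\in\supp n$. Then $u_j\in L_J$, so all translates of $f_{n,b}$ along $u_j$ have the same mean on $\Lambda+L_J$. These translations move only the factor $P_{n_j}$, whose integral over a period is zero. Averaging over the translates by $tu_j$, $0\le t\le q$, gives $\beta_n^{L_J}=0$. Hence $\beta_n^{\CL_{k,B}}=0$. Summing over $B$ proves \eqref{eq:truncation}.

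By \eqref{eq:poly} and \eqref{eq:truncation}, every homogeneous component of $A^k(b)$ is a polynomial in $\xi$. Write $A^k(b)=\psi/Q$ as in section~\ref{s:notations}. Then $Q$ divides each homogeneous term of the Taylor series of $\psi$. Dividing by one linear factor at a time, we see that $\psi/Q$ is holomorphic.
\end{proof}

For $h=\la\ell,x\ra^m/m!$, the \emph{cone-by-cone quasi-polynomial} is defined by $\EC(b)=A^k(b)_{[m]}(\ell)$. By \eqref{eq:truncation},
\begin{equation}\label{eq:EC}
\EC=\sum_{|\supp n|\le k}\beta_n\,\partial^nI_h .
\end{equation}
The right-hand side is linear in $h$, so the definition extends to all polynomials $h$. It is a quasi-polynomial by \eqref{eq:support} and Proposition~\ref{prop:step}.

\section{The three quasi-polynomials compared}

\subsection{Parametric polytopes}

\begin{proof}[Proof of Theorem~\ref{th:B}]
The first assertion was proved in section~\ref{s:cone}. By Theorem~\ref{th:EM},
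\[
E=\sum_n\beta_n\,\partial^nI_h,\qquad\EB=\sum_n\beta_n^{\CL_k}\,\partial^nI_h,
\]
and by \eqref{eq:support} we may restrict both sums to $\supp n\in\Delta$. If moreover $|\supp n|\le k$, then $L_{\supp n}\in\CL_k$, and $\beta_n^{\CL_k}=\beta_n$ by Proposition~\ref{prop:patch}. Comparing with \eqref{eq:EC}, we obtain
\[
E-\EC=\sum_{|\supp n|>k}\beta_n\,\partial^nI_h,\qquad
\EB-\EC=\sum_{|\supp n|>k}\beta_n^{\CL_k}\,\partial^nI_h .
\]
In these two sums $|n|>k$, so $\partial^nI_h$ has degree less than $d+m-k$.
\end{proof}

\subsection{Dilated polytopes. An example}

The proofs of Theorems~\ref{th:A} and~\ref{th:B} are complete. We add the case of a single polytope which need not be simple, considered in \cite[Theorem 1.3]{Bar06} and \cite[section 5.2]{Three}.

Let $\p$ be a $d$-dimensional polytope with rational facet normals. There are finitely many admissible chambers, and their union is dense near any parameter defining $\p$. So $\p=\p(a)$ with $a\in\overline\tau$ for some admissible $\tau$. For $h$ homogeneous of degree $m$ and real $t\ge0$, formula \eqref{eq:EM} becomes
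\begin{equation}\label{eq:dilate}
S^L(t\p,h)=\sum_{r=0}^{d+m}t^{d+m-r}\sum_{|n|=r}\beta_n^L(ta)\,\partial^nI_h(a).
\end{equation}

\begin{corollary}
Let $\CL$ be a finite family of rational subspaces, closed under sum, which contains the directions of the faces of $\p$ of codimension at most $k$. Then the expansions \eqref{eq:dilate} of $S^{\{0\}}(t\p,h)$ and of $\sum_{L\in\CL}\rho(L)S^L(t\p,h)$ have the same terms for $r\le k$.
\end{corollary}

\begin{proof}
Let $|n|\le k$ and $J=\supp n\in\Delta$. Let $\ff$ be the face of $\p$ on which the inequalities indexed by $J$ are tight, and put $p=\dim\ff$. If $p\ge d-k$, the direction of $\ff$ is a member of $\CL$ contained in $L_J$, and $\beta_n^\CL=\beta_n$ by Proposition~\ref{prop:patch}.

If $p<d-k$, we show that $\partial^nI_h(a)=0$. Put $g=\bigl(\prod_{j\in J}\partial/\partial b_j\bigr)I_h$. For $b\in\tau$, Fubini's theorem shows that $g(b)$ is a constant times the integral of $h$ over the face of $\p(b)$ indexed by $J$. That face has dimension $d-|J|$. Its vertices are the $s_B(b)$ with $J\subseteq B\in\CB_\tau$, so it lies within distance $O(|b-a|)$ of $\ff$. Hence $g(b)=O(|b-a|^{d-|J|-p})$ as $b\to a$ in the open cone $a+\tau\subseteq\tau$. All derivatives of the polynomial $g$ of order less than $d-|J|-p$ therefore vanish at $a$, and $|n|-|J|$ is such an order.
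\end{proof}

\begin{example}
Let $d=2$, $\alpha=(-x_1,\,x_2,\,x_1-x_2)$, $h=1$ and $k=1$. We can take $q=1$, and $I_h=\sigma^2/2$ with $\sigma=b_1+b_2+b_3$. Formula \eqref{eq:EC} gives
\[
E^{1,\mathrm{cone}}=\frac{\sigma^2}2-\sigma\sum_j\Ber_1(\{b_j\})+\frac12\sum_j\Ber_2(\{b_j\}).
\]
The remaining indices $n$ have two entries equal to $1$, say in positions $i$ and $j$. In Barvinok's family, only the direction of the third edge gives $f_{n,b}$ a nonzero mean. It has $\rho=1$, and the mean is
\[
\int_0^1\Ber_1(\{b_i+u\})\Ber_1(\{b_j-u\})\dd u=-\tfrac12\Ber_2(\{b_i+b_j\}).
\]
Therefore
\begin{align*}
E&=E^{1,\mathrm{cone}}+\sum_{i<j}\Ber_1(\{b_i\})\Ber_1(\{b_j\}),\\
E^{1,\mathrm{Barv}}&=E^{1,\mathrm{cone}}-\frac12\sum_{i<j}\Ber_2(\{b_i+b_j\}).
\end{align*}
For $b=(-t,2t,0)$ these are the three quasi-polynomials which were computed by machine in \cite[Example 5.5]{Three}.
\end{example}

\begin{thebibliography}{99}

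\bibitem{Top}
V.~Baldoni, N.~Berline, J.~A. De~Loera, M.~K\"oppe, and M.~Vergne,
\emph{Computation of the highest coefficients of weighted Ehrhart quasi-polynomials of rational polyhedra},
Found. Comput. Math. \textbf{12} (2012), 435--469.

\bibitem{SLII}
\bysame, \emph{Intermediate sums on polyhedra II: Bidegree and Poisson formula},
Mathematika \textbf{62} (2016), 653--684.

\bibitem{Three}
\bysame, \emph{Three Ehrhart quasi-polynomials},
Algebr. Comb. \textbf{2} (2019), no.~3, 379--416; arXiv:1410.8632.

\bibitem{SLI}
V.~Baldoni, N.~Berline, M.~K\"oppe, and M.~Vergne,
\emph{Intermediate sums on polyhedra: Computation and real Ehrhart theory},
Mathematika \textbf{59} (2013), 1--22.

\bibitem{BBV08}
V.~Baldoni, N.~Berline, and M.~Vergne,
\emph{Local Euler--Maclaurin expansion of Barvinok valuations and Ehrhart coefficients of a rational polytope},
Contemp. Math. \textbf{452} (2008), 15--33.

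\bibitem{BBV09}
\bysame, \emph{Highest coefficients of weighted Ehrhart quasi-polynomials for a rational polytope},
arXiv:0904.1528, 2009.

\bibitem{Bar94}
A.~I. Barvinok,
\emph{A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed},
Math. Oper. Res. \textbf{19} (1994), 769--779.

\bibitem{Bar06}
\bysame, \emph{Computing the Ehrhart quasi-polynomial of a rational simplex},
Math. Comp. \textbf{75} (2006), 1449--1466.

\bibitem{BP}
A.~I. Barvinok and J.~E. Pommersheim,
\emph{An algorithmic theory of lattice points in polyhedra},
New Perspectives in Algebraic Combinatorics, MSRI Publ., vol.~38, Cambridge Univ. Press, 1999, pp.~91--147.

\bibitem{BHS}
M.~Beck, C.~Haase, and F.~Sottile,
\emph{Formulas of Brion, Lawrence, and Varchenko on rational generating functions for cones},
Math. Intelligencer \textbf{31} (2009), 9--17.

\bibitem{Bri}
M.~Brion, \emph{Points entiers dans les poly\`edres convexes},
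Ann. Sci. \'Ecole Norm. Sup. \textbf{21} (1988), 653--663.

\bibitem{BV}
M.~Brion and M.~Vergne,
\emph{Residue formulae, vector partition functions and lattice points in rational polytopes},
J. Amer. Math. Soc. \textbf{10} (1997), 797--833.

\bibitem{KSW}
Y.~Karshon, S.~Sternberg, and J.~Weitsman,
\emph{Exact Euler--Maclaurin formulas for simple lattice polytopes},
Adv. in Appl. Math. \textbf{39} (2007), 1--50.

\bibitem{KP}
A.~G. Khovanskii and A.~V. Pukhlikov,
\emph{The Riemann--Roch theorem for integrals and sums of quasipolynomials on virtual polytopes},
Algebra i Analiz \textbf{4} (1992), 188--216.

\bibitem{Law}
J.~Lawrence, \emph{Rational-function-valued valuations on polyhedra},
Discrete and Computational Geometry, DIMACS Ser., vol.~6, Amer. Math. Soc., 1991, pp.~199--208.

\bibitem{She}
G.~C. Shephard, \emph{An elementary proof of Gram's theorem for convex polytopes},
Canad. J. Math. \textbf{19} (1967), 1214--1217.

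\bibitem{VG}
A.~N. Varchenko and I.~M. Gelfand,
\emph{Heaviside functions of a configuration of hyperplanes},
Funct. Anal. Appl. \textbf{21} (1987), 255--270.

\end{thebibliography}
\end{document}
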